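\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Gallai Cliques without Gallai's Theorem]{Exact Gallai Cliques\\ without Gallai's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-colored complete graph is an exact Gallai clique if each of its
triangles carries exactly two colors. Ball, Pultr and Vojt\v{e}chovsk\'y proved
that these cliques arise by repeated substitution from three small ones, on
$2$, $4$ and $5$ vertices. We give a short direct proof, which uses neither
Gallai's decomposition theorem, nor Ramsey's theorem, nor an inspection of
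small colorings. It rests on one observation: of any three vertices joined to a
fourth in a given color, two have the same neighbors in that color. Once such
twins are identified, each monochrome is a path or a cycle.

We then obtain, by the same bound on degrees, both of their descriptions of the
monochromes, one by reduced forms and one by a homomorphism duality.
\end{abstract}

\maketitle

\section{Introduction}

The main results of Ball, Pultr and Vojt\v{e}chovsk\'y \cite{BPV} describe the
colorings of complete graphs in which every triangle has exactly two colors.
These colorings are built from three simple ones \cite[Theorem 5.6]{BPV}, and
their monochromes are the connected graphs with a full homomorphism to the
pentagon, a class defined by three obstructions
\cite[Proposition 6.6, Corollary 6.8, Theorem 7.1]{BPV}. The original proof
starts from Gallai's decomposition theorem, refines the decomposition until its
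factors are irreducible, bounds their size by Ramsey's theorem, and examines
the colorings of three, four and five vertices. The monochromes are read off at
the end.

We proceed in the opposite order, and none of those four steps is then needed.
Section \ref{Sec:Ground} fixes the terms and lists the reduced graphs of degree
at most two that can occur. Section \ref{Sec:Mono} contains the one new idea
(Proposition \ref{Pr:Key}): if three vertices are joined to a fourth in the
same color, then the edge of minority color in their triangle joins two twins.
This determines the monochromes. In Section \ref{Sec:Exact} we find that the
twin classes of a single spanning monochrome already form the required
decomposition (Theorem \ref{Thm:Structure}). In Section \ref{Sec:Dual} we get
the same bound on degrees from the three obstructions, and with it the duality
(Theorem \ref{Thm:Dual}). No outside result is used in any proof.

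The decomposition theorem comes from Gallai \cite{Gallai}, and has a short
inductive proof by Gy\'arf\'as and Simonyi \cite{GS}. We keep two elementary
ingredients of that theory, the forcing rule \eqref{Eq:Force} and the existence
of a spanning monochrome (Lemma \ref{Lm:Span}). Chung and Graham \cite{CG} found
the largest size of an exact Gallai clique with a given number of colors (see
Corollary \ref{Cr:CG}). Graphs without twins were studied by Sumner
\cite{Sumner}. Obstructions to full homomorphisms into paths and cycles were
determined by Ball, Ne\v{s}et\v{r}il and Pultr \cite{BNP} in the connected
case, and by Guzm\'an-Pro \cite{GP} in general. The device of enlarging a small
subgraph by vertices that separate its twins appears in \cite[Lemma 5]{GP} and
in the work of Hell and Hern\'andez-Cruz \cite{HH}. Our Proposition
\ref{Pr:Obstr} is a compact variant of their arguments, with no need to
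distinguish graphs by the cycles they contain.

\section{Ground rules}\label{Sec:Ground}

All graphs are finite, nonempty and simple. As in \cite{BPV}, $P_k$ is the path
with $k$ \emph{edges} and $C_k$ is the cycle with $k$ edges. Thus $P_0$ is a
single vertex and $P_4$ has five vertices. The graph $A$ is a square with a
pendant edge attached at each of two adjacent corners.

A \emph{full homomorphism} $f\colon G\to H$ is a map of vertices such that $u$
and $v$ are adjacent iff $f(u)$ and $f(v)$ are. We write $G\to H$ when there is
one. Inclusions of induced subgraphs are full homomorphisms, and so are
composites of full homomorphisms.

A vertex \emph{separates} $u$ and $v$ if it is adjacent to exactly one of them.
If no vertex does, $u$ and $v$ are \emph{twins}. A graph is \emph{reduced} if
it has no two distinct twins. A \emph{transversal} of $G$ is a set containing
one vertex from each twin class. Whether two vertices are adjacent depends only
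on their twin classes. Hence all transversals induce the same graph
$\widehat G$ up to isomorphism, called the \emph{type} of $G$, and sending each
vertex to its representative is a full homomorphism of $G$ onto $\widehat G$.
In particular, $\widehat G$ is connected if $G$ is. It is also reduced, because
a vertex which separates two representatives may be replaced by its own
representative.

\begin{definition}
A graph is \emph{thin} if it has no triangle and no induced $P_4$, and if among
any three distinct neighbors of a vertex there are two twins.
\end{definition}

\begin{lemma}\label{Lm:Thin}
A connected thin graph has type $P_0$, $P_1$, $P_3$ or $C_5$.
\end{lemma}

\begin{proof}
A transversal induces a connected graph with all degrees at most two, that is,
a path or a cycle. Having no triangle and no induced $P_4$, it is one of $P_0$,
$P_1$, $P_2$, $P_3$, $C_4$, $C_5$. But $P_2$ and $C_4$ are not reduced.
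\end{proof}

A \emph{clique} $K$ is a complete graph with colored edges, and $\overline{uv}$
is the color of the edge $uv$. The clique is \emph{exact Gallai}, or briefly
\emph{exact}, if every triangle has exactly two colors. For a color $\alpha$,
the graph $K(\alpha)$ consists of all vertices of $K$ and the edges of color
$\alpha$. The components of the graphs $K(\alpha)$ are the \emph{monochromes}
of $K$. We count one-vertex components as monochromes; this accounts for the
type $P_0$, which is not listed in \cite{BPV}.

\section{Monochromes}\label{Sec:Mono}

In this section $K$ is an exact clique and $\alpha$ is a color. Adjacency,
written $\sim$, refers to $K(\alpha)$, and so do the words neighbor, twin and
separate. Since no triangle of $K$ has just one color, $K(\alpha)$ has no
triangles. Since none has three colors, distinct vertices $u$, $v$, $w$ obey the
\emph{forcing rule}
\begin{equation}\label{Eq:Force}
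    u\sim v,\quad w\nsim u,\quad w\nsim v
    \quad\Longrightarrow\quad \overline{wu}=\overline{wv}.
\end{equation}

\begin{proposition}\label{Pr:Key}
The graph $K(\alpha)$ is thin. Consequently, every monochrome of $K$ has type
$P_0$, $P_1$, $P_3$ or $C_5$.
\end{proposition}

\begin{proof}
If $v_0v_1v_2v_3v_4$ were an induced path, \eqref{Eq:Force} would give
\[
    \overline{v_0v_2}=\overline{v_0v_3}=\overline{v_0v_4}
    =\overline{v_1v_4}=\overline{v_2v_4},
\]
and the triangle $v_0v_2v_4$ would have only one color.

Next we observe that
\begin{equation}\label{Eq:Sep}
    \text{if $x$ separates two neighbors $p$, $q$ of $v$, then }
    \overline{pq}=\overline{vx}.
\end{equation}
Indeed, let $x\sim p$ and $x\nsim q$. As there are no triangles, $p\nsim q$ and
$x\nsim v$. The four vertices are distinct, and two uses of \eqref{Eq:Force}
give $\overline{qp}=\overline{qx}=\overline{vx}$.

Now take three neighbors of $v$. By exactness we can name them $p$, $q$, $r$ so
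that
\[
    \overline{pq}\neq\overline{pr}=\overline{qr}.
\]
A vertex $x$ separating $p$ and $q$ would also separate $r$ from one of them.
Then \eqref{Eq:Sep} would give both $\overline{vx}=\overline{pq}$ and
$\overline{vx}=\overline{pr}=\overline{qr}$, which is impossible. So $p$ and
$q$ are twins, and $K(\alpha)$ is thin. Its components are then thin as well,
and Lemma \ref{Lm:Thin} applies to them.
\end{proof}

The next fact is well known. The argument is the one given for
\cite[Proposition 5.1]{BPV}, where it is credited to a referee.

\begin{lemma}\label{Lm:Span}
Some monochrome contains every vertex of $K$.
\end{lemma}

\begin{proof}
Take a monochrome $M$ with as many vertices as possible, and let $\alpha$ be
its color. A vertex $w$ outside $M$ has no edge of color $\alpha$ to $M$. By
\eqref{Eq:Force} and the connectedness of $M$, all edges from $w$ to $M$ have
one color. They lie in a monochrome larger than $M$, so there is no such $w$.
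\end{proof}

\section{Exact Gallai cliques}\label{Sec:Exact}

We now recover the whole coloring from a spanning monochrome. First we name the
building blocks and the operation which assembles them.

\begin{definition}
A clique is \emph{simple} if it has two vertices, or has four vertices and two
colors each forming a $P_3$, or has five vertices and two colors each forming a
$C_5$.
\end{definition}

Simple cliques are exact, and each of their colors forms a connected spanning
graph. Note that the complement of $P_3$ is again a $P_3$, and that of $C_5$ is
again a $C_5$.

\begin{definition}
Let $S$ be a clique, and let disjoint cliques $K_s$ be given, one for each
vertex $s$ of $S$. The \emph{substitution} of the \emph{parts} $K_s$ into $S$
is the clique obtained from their union by giving all edges between $K_s$ and
$K_t$, $s\ne t$, the color $\overline{st}$. The substitution is \emph{fresh} if
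no color of $S$ occurs inside a part.
\end{definition}

\begin{lemma}\label{Lm:Subst}
A fresh substitution of exact cliques into an exact clique $S$ is exact.
\end{lemma}

\begin{proof}
A triangle meeting one part, or three parts, is colored like a triangle of that
part, or of $S$. A triangle meeting two parts has two edges of the same color
of $S$, and by freshness its third edge has another color.
\end{proof}

\begin{theorem}\label{Thm:Structure}
A clique with at least two vertices is exact iff it is a fresh substitution of
exact cliques into a simple clique.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{Lm:Subst}. For the other, let $K$ be exact. By
Lemma \ref{Lm:Span} some $M=K(\alpha)$ is connected, and by Proposition
\ref{Pr:Key} its type is $P_1$, $P_3$ or $C_5$. Take the twin classes of $M$ as
parts; being subcliques of $K$, they are exact. Between two parts, either all
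edges have color $\alpha$ or none has. If the type is $P_1$, this already shows
that $K$ is a substitution into a clique with two vertices.

Let the type be $P_3$ or $C_5$, and let $S$ be a transversal. For every induced
path $pqrs$ of $M$, the forcing rule gives
\[
    \overline{pr}=\overline{ps}=\overline{qs}.
\]
These are all three nonedges of a $P_3$; in a $C_5$, the equation
$\overline{pr}=\overline{qs}$ carries each diagonal to the next one. So all
edges of $S$ outside $M$ have a single color $\beta$, and $S$ is simple.
Replacing one vertex of $S$ by a twin does not change $\beta$, because the
remaining vertices, at least three in number, still span an edge outside $M$.
Hence $\beta$ is the same for all transversals. Every edge between two parts
lies in a transversal, so $K$ is a substitution into $S$.

In all cases, each vertex of the simple clique meets each of its colors. An
edge of such a color inside a part would therefore lie in a triangle with only
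one color. So the substitution is fresh.
\end{proof}

In \cite{BPV} the theorem is phrased in terms of trees. Take a rooted tree, and
place a clique, called a \emph{factor}, on the children of each node which is
not a leaf. Color the edge between two leaves like the edge between their
sibling ancestors. The clique on the leaves is then \emph{represented} by the
tree. A factor is \emph{higher} than another if its node is a proper ancestor
of the other's node. A clique is \emph{irreducible} if it is not a substitution
with at least two parts, one of which has at least two vertices.

\begin{corollary}\label{Cr:Tree}
A clique is exact iff it is represented by a tree whose factors are simple and
in which no factor shares a color with a higher one. Such factors are
irreducible and have at most two colors.
\end{corollary}

\begin{proof}
A single vertex is represented by the one-node tree. Any other representation
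amounts to a substitution, into the factor at the root, of the cliques
represented by the subtrees below it. The first claim thus follows from Theorem
\ref{Thm:Structure} by induction on the number of vertices.

Suppose a simple clique were a substitution with a proper part containing an
edge $uv$. The color of $uv$ forms a connected spanning graph, so some vertex
$w$ outside the part is joined to the part in that color. Then the triangle
$uvw$ has only one color, a contradiction.
\end{proof}

As in \cite{BPV}, the bound of Chung and Graham \cite{CG} is a consequence.

\begin{corollary}\label{Cr:CG}
The largest number $n_k$ of vertices in an exact clique with at most $k$ colors
is $5^{k/2}$ for even $k$, and $2\cdot5^{(k-1)/2}$ for odd $k$.
\end{corollary}

\begin{proof}
We have $n_0=1$ and $n_1=2$, and Theorem \ref{Thm:Structure} gives
$n_k=\max\{2n_{k-1},5n_{k-2}\}$ for $k\geq2$.
\end{proof}

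\section{The pentagon duality}\label{Sec:Dual}

It remains to recognize the monochromes without reference to a coloring. Here
too it is enough to look at three neighbors of one vertex.

\begin{proposition}\label{Pr:Obstr}
A graph with no induced $C_3$, $P_4$ or $A$ is thin.
\end{proposition}

\begin{proof}
Suppose that $v$ has three neighbors, no two of them twins. Some vertex $x$
separates one of them from the other two, and some vertex $y$ separates those
two. Each of $x$, $y$ is adjacent to some but not all of the three. As there
are no triangles, the three neighbors are pairwise nonadjacent, and $x$, $y$ are
two further vertices, different from $v$ and not adjacent to it.

The three neighbors are adjacent to three different subsets of $\{x,y\}$. Name
them accordingly, from among $u_\emptyset$, $u_x$, $u_y$, $u_{xy}$. Only the
pair $xy$ is still undecided, and it is a nonedge whenever $u_{xy}$ is present.
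Up to exchanging $x$ and $y$, there are three possibilities for the unused
name.
\begin{itemize}
\item If it is $u_\emptyset$, then $u_x,x,u_{xy},y,u_y$ is an induced $P_4$.
\item If it is $u_y$, then the square $v,u_x,x,u_{xy}$ with the pendant edges
$vu_\emptyset$ and $u_{xy}y$ is an induced $A$.
\item If it is $u_{xy}$, then $u_\emptyset,v,u_x,x,y$ is an induced $P_4$ when
$xy$ is an edge, and $x,u_x,v,u_y,y$ is one when it is not.
\end{itemize}
Each of these is excluded by hypothesis.
\end{proof}

\begin{theorem}\label{Thm:Dual}
For a connected graph $G$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is a spanning monochrome of an exact Gallai clique.
\item $G$ is a monochrome of an exact Gallai clique.
\item $G$ has type $P_0$, $P_1$, $P_3$ or $C_5$.
\item $G\to C_5$.
\item $C_3\nrightarrow G$, $P_4\nrightarrow G$ and $A\nrightarrow G$.
\end{enumerate}
\end{theorem}

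\begin{proof}
Trivially (1) implies (2), and (2) implies (3) by Proposition \ref{Pr:Key}. The
four types are induced subgraphs of $C_5$, so (3) implies (4).

To pass from (4) to (1), let $f\colon G\to C_5$ be a full homomorphism, and
number the vertices of $G$ as $u_1,\dots,u_n$. Using distinct colors $\alpha$,
$\beta$, $\gamma_1,\dots,\gamma_n$, put, for $i<j$,
\[
    \overline{u_iu_j}=
    \begin{cases}
    \alpha & \text{if $f(u_i)$ and $f(u_j)$ are adjacent,}\\
    \beta & \text{if they are distinct and nonadjacent,}\\
    \gamma_i & \text{if they are equal.}
    \end{cases}
\]
Each nonempty fiber of $f$ is exact, its triangles being colored $\gamma_i$,
$\gamma_i$, $\gamma_j$ with $i<j$. The resulting clique $K$ is a fresh
substitution of these fibers into a subclique of the simple clique on five
vertices. It is exact by Lemma \ref{Lm:Subst}, and $K(\alpha)=G$.

Next assume (4), and suppose that $H\to G$, where $H$ is $C_3$, $P_4$ or $A$.
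Then $H\to C_5$. A full homomorphism can identify only twins, and $H$ is
reduced, so $H$ is isomorphic to an induced subgraph of $C_5$. This is false
for each of the three graphs, and (5) follows.

Finally, under (5) the graph $G$ has no induced $C_3$, $P_4$ or $A$.
Proposition \ref{Pr:Obstr} and Lemma \ref{Lm:Thin} then give (3).
\end{proof}

\end{document}
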